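\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}

\def\K{\mathbb K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\tr{\mathop{\rm tr}}
\def\diag{\mathop{\rm diag}}

\begin{document}

\title{\bf Leonard pairs and Askey--Wilson duality\\
from a single transition matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Leonard pair consists of two linear transformations, each irreducible
tridiagonal in an eigenbasis of the other. In {\it Leonard pairs and the
$q$-Racah polynomials}, Terwilliger proved that these pairs, with their
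eigenspaces suitably ordered, correspond bijectively to the finite systems
of orthogonal polynomials that satisfy Askey--Wilson duality. He also
derived the 3-term recurrence, difference equation and orthogonality of
the polynomials from the pair. We give a short, self-contained proof of
these results, for every field and every diameter. We scale the transition
matrix between the two eigenbases so that its first row and column consist
of ones. Its columns then display one polynomial sequence, and its rows
display the other. As a supplement we prove the classification by parameter
arrays, which that paper quotes in order to reach the $q$-Racah polynomials.
Its existence half is reduced to a dimension count.
\end{abstract}

\section{Leonard pairs}

Throughout, $\K$ is an arbitrary field, $d$ is a nonnegative integer, and
$V$ is a vector space over $\K$ of dimension $d+1$. Matrices have entries in
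$\K$, and their rows and columns are numbered $0,1,\ldots,d$. A matrix $B$ is
{\it tridiagonal} if $B_{ij}=0$ for $|i-j|>1$. It is {\it irreducible
tridiagonal} if in addition $B_{ij}\ne0$ for $|i-j|=1$.

\begin{definition}\rm \cite{LS99}
Linear maps $A,A^*$ from $V$ to $V$ form a {\it Leonard pair} if each of them
is represented by an irreducible tridiagonal matrix in some basis of
eigenvectors of the other. (The star is a label, not an adjoint.)
\end{definition}

\noindent
The polynomial systems studied by Leonard \cite{Leon} and by Bannai and Ito
\cite{BI} were matched with Leonard pairs by Terwilliger. The correspondence
was announced in \cite[Appendix A]{LS99}, and it is the main result of
\cite{qrac}. The proof there passes through a basis of the full matrix
algebra, an antiautomorphism, a series of trace formulae and a bilinear form.
For uniqueness it appeals to the parameter array of \cite{LS99}. The later
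account \cite{madrid} uses the same apparatus. We will need only one lemma,
on the eigenvectors of a tridiagonal matrix.

\medskip\noindent
The correspondence is Theorem \ref{thm:main} below. Its proof, together with
the recurrence, difference equation and orthogonality, occupies Sections
\ref{sec:p}--\ref{sec:char}. Sections \ref{sec:L}--\ref{sec:qr} are a
supplement that is not needed for this proof. They lead to the $q$-Racah
polynomials, and they prove the split form and the classification, both of
which \cite{qrac} quotes from \cite{LS99}. None of our proofs relies on a
cited result.

\section{An example}

Suppose that $\K$ does not have characteristic 2, and take
\[
B=\begin{pmatrix}0&2&0\\1&0&1\\0&2&0\end{pmatrix},\qquad
H=\begin{pmatrix}2&0&0\\0&0&0\\0&0&-2\end{pmatrix},\qquad
U=\begin{pmatrix}1&1&1\\1&0&-1\\1&-1&1\end{pmatrix}.
\]
Then $BU=UH$ and $BU^t=U^tH$. Hence $U^{-1}BU=H$ and $U^{-1}HU=B^t$, so $B,H$
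is a Leonard pair. Notice the border of ones in $U$. We will see that every
Leonard pair has a transition matrix with such a border.

\section{Leonard systems}

A Leonard system records a Leonard pair along with the order of its
eigenspaces. Suppose that $A\in{\rm End}(V)$ has $d+1$ distinct eigenvalues
in $\K$. Its {\it primitive idempotents} are the projections onto one
eigenspace along the others. Each is a polynomial in $A$.

\begin{definition}\label{def:ls}\rm \cite{LS99}
Let $A,A^*\in{\rm End}(V)$. Assume that $A$ has distinct eigenvalues
$\theta_0,\ldots,\theta_d\in\K$ with primitive idempotents $E_0,\ldots,E_d$,
and that $A^*$ has distinct eigenvalues $\theta^*_0,\ldots,\theta^*_d\in\K$
with primitive idempotents $E^*_0,\ldots,E^*_d$. Then
\[
\Phi=(A;A^*;\{E_i\}_{i=0}^d;\{E^*_i\}_{i=0}^d)
\]
is a {\it Leonard system} of {\it diameter} $d$ if $E^*_iAE^*_j$ and
$E_iA^*E_j$ are zero for $|i-j|>1$ and nonzero for $|i-j|=1$. The $\theta_i$
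form its {\it eigenvalue sequence} and the $\theta^*_i$ its {\it dual
eigenvalue sequence}. Two Leonard systems are {\it isomorphic} if some
$\K$-algebra isomorphism carries one to the other, term by term.
\end{definition}

\noindent
In \cite{qrac} the terms of $\Phi$ lie in any algebra isomorphic to
${\rm End}(V)$; this gives the same isomorphism classes.

\medskip\noindent
Choose nonzero vectors $v_i\in E_iV$ and $v^*_i\in E^*_iV$. Let $B$ represent
$A$ in the basis $v^*_0,\ldots,v^*_d$. Let $B^*$ be the {\it transpose} of the
matrix that represents $A^*$ in the basis $v_0,\ldots,v_d$. The condition in
Definition \ref{def:ls} says precisely that $B$ and $B^*$ are irreducible
tridiagonal. Put
\[
H=\diag(\theta_0,\ldots,\theta_d),\qquad
H^*=\diag(\theta^*_0,\ldots,\theta^*_d),
\]
and define the invertible matrix $U$ by $v_j=\sum_iU_{ij}v^*_i$. The change
of basis formulae for $A$ and $A^*$ read
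\begin{equation}\label{eq:key}
BU=UH,\qquad\qquad B^*U^t=U^tH^*.
\end{equation}

\section{The polynomials $p_i$}\label{sec:p}

For any irreducible tridiagonal matrix $B$ we write
\[
c_i=B_{i,i-1},\qquad a_i=B_{ii},\qquad b_i=B_{i,i+1},\qquad x_i=b_{i-1}c_i,
\]
with $c_0=b_d=x_0=0$. We define $p_0,\ldots,p_{d+1}\in\K[\lambda]$ by
\begin{equation}\label{eq:rec}
p_{-1}=0,\qquad p_0=1,\qquad
\lambda p_i=p_{i+1}+a_ip_i+x_ip_{i-1}\qquad(0\le i\le d).
\end{equation}
Since $p_i$ is monic of degree $i$, these polynomials in turn determine the
$a_i$ and $x_i$. The following fact is classical.

\begin{lemma}\label{lem:eig}
Let $\theta\in\K$ and let $y=(y_0,\ldots,y_d)^t$ be nonzero. Then
$By=\theta y$ if and only if $p_{d+1}(\theta)=0$ and
\[
b_0b_1\cdots b_{i-1}\,y_i=p_i(\theta)\,y_0\qquad(0\le i\le d).
\]
In this case $y_0\ne0$.
\end{lemma}
\begin{proof}
Put $z_i=b_0\cdots b_{i-1}y_i$ for $0\le i\le d$, and $z_{-1}=z_{d+1}=0$.
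Multiplied by $b_0\cdots b_{i-1}$, row $i$ of $By=\theta y$ becomes
$\theta z_i=z_{i+1}+a_iz_i+x_iz_{i-1}$. By (\ref{eq:rec}), these equations
hold if and only if $z_i=p_i(\theta)y_0$ for $0\le i\le d+1$. As $y\ne0$ this
forces $y_0\ne0$, and the case $i=d+1$ then says $p_{d+1}(\theta)=0$.
\end{proof}

\begin{definition}\label{def:data}\rm
For a Leonard system $\Phi$, let $a_i,b_i,c_i,x_i,p_i$ come from the matrix
$B$ in (\ref{eq:key}), and let $a^*_i,b^*_i,c^*_i,x^*_i,p^*_i$ come from
$B^*$. The {\it polynomial data} of $\Phi$ is the list
\begin{equation}\label{eq:data}
\bigl(\{p_i\}_{i=0}^{d+1};\ \{p^*_i\}_{i=0}^{d+1};\
\{\theta_i\}_{i=0}^d;\ \{\theta^*_i\}_{i=0}^d\bigr).
\end{equation}
\end{definition}

\noindent
In the basis $v^*_0,\ldots,v^*_d$ the $E^*_i$ are the diagonal matrix units.
Therefore $E^*_iAE^*_i=a_iE^*_i$ and $E^*_iAE^*_{i-1}AE^*_i=x_iE^*_i$, and
similarly for $a^*_i,x^*_i$. So (\ref{eq:data}) depends only on the
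isomorphism class of $\Phi$. Taking traces gives $a_i=\tr(E^*_iA)$ and
$x_i=\tr(E^*_iAE^*_{i-1}A)$. Thus the $p_i$ and $p^*_i$ are the monic
polynomial sequence and the dual monic polynomial sequence of
\cite[Section 19]{qrac}.

\section{The matrix $U$}\label{sec:U}

It is well known that the overlap coefficients between two such eigenbases
obey a recurrence in each index; see \cite{Zh}, \cite{GLZ}, \cite{LS24}, and
for a recent account \cite{trio}. Here we normalize the overlaps before
computing anything. The duality and the nonvanishing of $p_i(\theta_0)$ then
appear together.

\begin{theorem}\label{thm:U}
Let $\Phi$ be a Leonard system. The vectors $v_i,v^*_i$ can be chosen so that
row $0$ and column $0$ of $U$ consist of ones. For such a choice and for
$0\le i,j\le d$,
\begin{gather}
p_i(\theta_0)=b_0\cdots b_{i-1}\ne0,\qquad
p^*_i(\theta^*_0)=b^*_0\cdots b^*_{i-1}\ne0,\label{eq:p0}\\
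p_{d+1}(\theta_j)=0,\qquad p^*_{d+1}(\theta^*_j)=0,\label{eq:roots}\\
\frac{p_i(\theta_j)}{p_i(\theta_0)}=U_{ij}
=\frac{p^*_j(\theta^*_i)}{p^*_j(\theta^*_0)}.\label{eq:dual}
\end{gather}
\end{theorem}
\begin{proof}
By (\ref{eq:key}), the columns of $U$ are eigenvectors of $B$ and the columns
of $U^t$ are eigenvectors of $B^*$. By Lemma \ref{lem:eig}, there is no zero
in row 0 or column 0 of $U$. Rescale the $v^*_i$ to make column 0 all ones.
Then rescale $v_1,\ldots,v_d$ to make row 0 all ones.

Now Lemma \ref{lem:eig}, applied to column $j$ of $U$, gives
$p_{d+1}(\theta_j)=0$ and $b_0\cdots b_{i-1}U_{ij}=p_i(\theta_j)$. The case
$j=0$ gives $b_0\cdots b_{i-1}=p_i(\theta_0)$. This proves the left half of
each of (\ref{eq:p0})--(\ref{eq:dual}). The same argument for $B^*$ and $U^t$
proves the right halves.
\end{proof}

\noindent
From now on the bases are chosen as in Theorem \ref{thm:U}. Then
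\begin{equation}\label{eq:bc}
b_{i-1}=\frac{p_i(\theta_0)}{p_{i-1}(\theta_0)},\qquad
c_i=\frac{x_i}{b_{i-1}}\qquad(1\le i\le d),
\end{equation}
and likewise with stars. Also $v^*_i=E^*_iv_0$, so the $v^*_i$ form a standard
basis in the sense of \cite{qrac}. For $0\le i\le d$ put
$u_i=p_i/p_i(\theta_0)$ and $u^*_i=p^*_i/p^*_i(\theta^*_0)$.

\begin{corollary}\label{cor:three}
For $0\le i,j\le d$ we have the Askey--Wilson duality, 3-term recurrence and
difference equation
\begin{align*}
u_i(\theta_j)&=u^*_j(\theta^*_i),\\
\theta_ju_i(\theta_j)&=
c_iu_{i-1}(\theta_j)+a_iu_i(\theta_j)+b_iu_{i+1}(\theta_j),\\
\theta^*_iu_i(\theta_j)&=
c^*_ju_i(\theta_{j-1})+a^*_ju_i(\theta_j)+b^*_ju_i(\theta_{j+1}).
\end{align*}
Terms with coefficient $c_0,b_d,c^*_0$ or $b^*_d$ are omitted. In particular
$c_i+a_i+b_i=\theta_0$.
\end{corollary}
\begin{proof}
The first line is (\ref{eq:dual}). The other two are (\ref{eq:key}), written
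entry by entry. For the last assertion take $j=0$ in the second line.
\end{proof}

\section{The orthogonality relations}

Define
\begin{equation}\label{eq:k}
k_i=\frac{b_0b_1\cdots b_{i-1}}{c_1c_2\cdots c_i},\qquad
D=\diag(k_0,\ldots,k_d),\qquad \nu=k_0+\cdots+k_d,
\end{equation}
and define $k^*_i$ and $D^*$ in the same way from $B^*$. Since
$k_ib_i=k_{i+1}c_{i+1}$, the matrix $DB$ is symmetric. This symmetry underlies
the antiautomorphism of \cite[Section 6]{qrac}; we use it directly.

\begin{theorem}\label{thm:orth}
The scalar $\nu$ is nonzero, and for $0\le i,j\le d$,
\begin{equation}\label{eq:orth}
\sum_{n=0}^d u_n(\theta_i)u_n(\theta_j)k_n=\delta_{ij}\frac{\nu}{k^*_i},
\qquad
\sum_{n=0}^d u_i(\theta_n)u_j(\theta_n)k^*_n=\delta_{ij}\frac{\nu}{k_i}.
\end{equation}
\end{theorem}
\begin{proof}
The matrix $G=U^tDU$ is symmetric and invertible, and $G_{00}=\nu$. By
(\ref{eq:key}), the matrices
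\[
GH=U^t(DB)U,\qquad\qquad GB^{*t}=U^t(DH^*)U
\]
are also symmetric. As the $\theta_i$ are distinct, the first symmetry shows
that $G$ is diagonal. Hence $\nu\ne0$. The second gives
$G_{i-1,i-1}c^*_i=G_{ii}b^*_{i-1}$, so $G_{ii}=\nu/k^*_i$. Thus
$U^tDU=\nu D^{*-1}$, and inverting this gives $UD^*U^t=\nu D^{-1}$. These are
the relations (\ref{eq:orth}).
\end{proof}

\noindent
The weights agree with those of \cite{qrac}. Indeed $U^{-1}=\nu^{-1}D^*U^tD$,
so the scalar $m_n=\tr(E_nE^*_0)=U_{0n}(U^{-1})_{n0}$ equals $k^*_n/\nu$.
Since $p_i(\theta_0)^2=k_ix_1\cdots x_i$, the monic form of (\ref{eq:orth}) is
\[
\sum_{n=0}^d\frac{p_n(\theta_i)p_n(\theta_j)}{x_1\cdots x_n}
=\frac{\delta_{ij}}{m_i},\qquad
\sum_{n=0}^dp_i(\theta_n)p_j(\theta_n)m_n=\delta_{ij}\,x_1\cdots x_i.
\]

\section{The correspondence}\label{sec:char}

We can now prove the main theorem. It consists of \cite[Theorem 19.1]{qrac}
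and its converse.

\begin{theorem}\label{thm:main}
A list (\ref{eq:data}) of polynomials in $\K[\lambda]$ and scalars in $\K$ is
the polynomial data of a Leonard system over $\K$ if and only if
{\rm(i)--(iv)} hold.
\begin{enumerate}
\item The $p_i$ satisfy (\ref{eq:rec}) for some $a_i,x_i\in\K$ with
$x_1,\ldots,x_d$ nonzero. The $p^*_i$ satisfy such a recurrence too, with
coefficients $a^*_i,x^*_i$.
\item The $\theta_i$ are distinct roots of $p_{d+1}$, and the $\theta^*_i$ are
distinct roots of $p^*_{d+1}$.
\item $p_i(\theta_0)\ne0$ and $p^*_i(\theta^*_0)\ne0$ for $0\le i\le d$.
\item $p_i(\theta_j)/p_i(\theta_0)=p^*_j(\theta^*_i)/p^*_j(\theta^*_0)$ for
$0\le i,j\le d$.
\end{enumerate}
In this case the list determines the Leonard system up to isomorphism.
\end{theorem}
\begin{proof}
The conditions are necessary by Definition \ref{def:data} and Theorem
\ref{thm:U}.

For uniqueness, note that the list determines the $a_i$ and $x_i$, and hence
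$B$ by (\ref{eq:bc}). So it determines the matrices $B,H^*$ that represent
$A,A^*$ in the basis $v^*_0,\ldots,v^*_d$. These matrices and the two
eigenvalue sequences determine the matrices of the $E_i$ and $E^*_i$.

For existence, assume (i)--(iv). Let $U_{ij}$ be the common value in (iv), so
that $U_{0j}=U_{i0}=1$. Define an irreducible tridiagonal matrix $B$ by the
$a_i$ and (\ref{eq:bc}), and define $B^*$ likewise. Their polynomials are the
given $p_i$ and $p^*_i$, and (\ref{eq:p0}) holds. Now (ii) and Lemma
\ref{lem:eig} give (\ref{eq:key}). The columns of $U$ are eigenvectors of $B$
for distinct eigenvalues, so $U$ is invertible. Hence $U^{-1}BU=H$ and
$U^{-1}H^*U=B^{*t}$. Take $A=B$ and $A^*=H^*$, with $v^*_i$ column $i$ of the
identity matrix and $v_i$ column $i$ of $U$. This gives a Leonard system with
the required polynomial data.
\end{proof}

\begin{remark}\rm
The existence step is essentially that of \cite{qrac}, whose matrix $X$ is a
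rescaling of $U$. The savings are in necessity, uniqueness and orthogonality.
Necessity has become the existence step read backwards, and uniqueness no
longer involves the parameter array. (For a related normal form see
\cite{conform}.)
\end{remark}

\section{The space $\cL$}\label{sec:L}

The rest of the paper identifies the polynomials. Fix distinct
$\theta_0,\ldots,\theta_d\in\K$. Let $W$ be the space of polynomials of degree
at most $d$, and identify $f\in W$ with the column
$(f(\theta_0),\ldots,f(\theta_d))^t$. Matrices now act on $W$. For instance
$f(H)1=f$, and $Hf=\lambda f$ if $\deg f<d$. The polynomials
\[
\tau_i=\prod_{n=0}^{i-1}(\lambda-\theta_n),\qquad
\eta_i=\prod_{n=0}^{i-1}(\lambda-\theta_{d-n})\qquad(0\le i\le d)
\]
form two bases of $W$. Given scalars $\theta^*_n$, we define
$\tau^*_i,\eta^*_i$ from them in the same way.

\begin{definition}\rm
Let $\cL$ be the vector space of tridiagonal matrices $L$ such that
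$\deg Lf\le\deg f$ for all $f\in W$.
\end{definition}

\noindent
Difference operators of this kind are studied in \cite{VZ1}. Operators that
are bidiagonal in a basis such as the $\tau_i$ are the starting point of
\cite{VZ2}, and those that lower two such bases are the subject of \cite{dlo}.

\begin{lemma}\label{lem:split}
Let $L\in\cL$, and let $\theta^*_i$ be the coefficient of $\lambda^i$ in
$L(\lambda^i)$. Then $L1=\theta^*_0$, and for $1\le i\le d$,
\begin{equation}\label{eq:split}
L\tau_i=\theta^*_i\tau_i+\varphi_i\tau_{i-1},\qquad
L\eta_i=\theta^*_i\eta_i+\phi_i\eta_{i-1},
\end{equation}
where
\begin{equation}\label{eq:phi}
\varphi_i=L_{i-1,i}\frac{\tau_i(\theta_i)}{\tau_{i-1}(\theta_{i-1})},\qquad
\phi_i=L_{d-i+1,d-i}\frac{\eta_i(\theta_{d-i})}{\eta_{i-1}(\theta_{d-i+1})}.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $L\tau_i-\theta^*_i\tau_i$ has degree less than $i$. Since $L$
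is tridiagonal, this polynomial vanishes at $\theta_0,\ldots,\theta_{i-2}$ and
has the value $L_{i-1,i}\tau_i(\theta_i)$ at $\theta_{i-1}$. So it equals
$\varphi_i\tau_{i-1}$. For $\eta_i$, reverse the order of the $\theta_n$.
\end{proof}

\noindent
We call the list of the $\theta_i,\theta^*_i,\varphi_i,\phi_i$ the {\it array}
of $L$. The scalars $\theta^*_i,\varphi_i,\phi_i$ depend linearly on $L$, and
the $\theta^*_i,\varphi_i$ determine $L$. By (\ref{eq:phi}), $L$ is irreducible
exactly when all the $\varphi_i,\phi_i$ are nonzero.

\begin{theorem}\label{thm:L}
The map $\Phi\mapsto B^*$ is a bijection from the isomorphism classes of
Leonard systems with eigenvalue sequence $\theta_0,\ldots,\theta_d$ to the
irreducible $L\in\cL$ whose $\theta^*_i$ are distinct. These $\theta^*_i$ form
the dual eigenvalue sequence of $\Phi$.
\end{theorem}
\begin{proof}
The map is well defined by the starred form of (\ref{eq:bc}). The difference
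equation says $B^*u_i=\theta^*_iu_i$. Since $\deg u_i=i$, we get $B^*\in\cL$
and the last assertion. As $D^*B^*$ is symmetric, $B^*=D^{*-1}B^{*t}D^*$. So
$H,B^*$ represent $A,A^*$ in the basis $\{k^*_iv_i\}_{i=0}^d$, and the map is
injective.

Now let $L\in\cL$ be irreducible with distinct $\theta^*_i$. For $0\le i\le d$
it has a monic eigenvector $f_i$ of degree $i$ with eigenvalue $\theta^*_i$.
As in (\ref{eq:k}), choose an invertible diagonal matrix $C$ with $CL$
symmetric. Both $H$ and $L$ are self-adjoint for the nondegenerate symmetric
form $\langle f,g\rangle=f^tCg$. So the $f_i$ form an orthogonal basis, and
$\langle f_i,f_i\rangle\ne0$. For $j<d$ the polynomial $Hf_j$ is monic of
degree $j+1$. Hence $\langle f_i,Hf_j\rangle$ is zero for $i>j+1$ and nonzero
for $i=j+1$. It is also symmetric in $i,j$, so $H$ is irreducible tridiagonal
in the basis $f_0,\ldots,f_d$. Thus $A=H$ and $A^*=L$ give a Leonard system.
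By the first paragraph its matrix $B^*$ equals $T^{-1}LT$ for some diagonal
$T$. From $B^*1=\theta^*_0$ we see that $T1$ is a multiple of $f_0=1$. So $T$
is scalar and $B^*=L$.
\end{proof}

\section{The parameter array}

The {\it parameter array} of $\Phi$ is the array of $B^*$. This agrees with
\cite[Section 17]{qrac}. Indeed, in the basis $\tau_0,\ldots,\tau_d$ the map
$B^*$ is upper bidiagonal by (\ref{eq:split}), while $H$ is lower bidiagonal
with diagonal entries $\theta_i$ and subdiagonal entries 1. The basis
$\eta_0,\ldots,\eta_d$ plays the same role for the reversed eigenvalue sequence.

\begin{theorem}\label{thm:form}
For a Leonard system and its parameter array,
\begin{equation}\label{eq:u}
u_i=\sum_{n=0}^i
\frac{\tau^*_n(\theta^*_i)}{\varphi_1\cdots\varphi_n}\,\tau_n
\qquad(0\le i\le d).
\end{equation}
Moreover $\nu=\eta_d(\theta_0)\eta^*_d(\theta^*_0)/(\phi_1\cdots\phi_d)$, and
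\[
b_{i-1}=\varphi_i\frac{\tau^*_{i-1}(\theta^*_{i-1})}{\tau^*_i(\theta^*_i)},
\qquad
c_i=\phi_i\frac{\eta^*_{d-i}(\theta^*_i)}{\eta^*_{d-i+1}(\theta^*_{i-1})}
\qquad(1\le i\le d).
\]
\end{theorem}
\begin{proof}
As in \cite[Theorem 17.4]{qrac}, write $u_i=\sum_{n\le i}\alpha_n\tau_n$. Then
$\alpha_0=u_i(\theta_0)=1$, and $B^*u_i=\theta^*_iu_i$ gives
$\alpha_{n+1}\varphi_{n+1}=(\theta^*_i-\theta^*_n)\alpha_n$. This proves
(\ref{eq:u}). By (\ref{eq:p0}) the leading coefficient of $u_i$ is
$(b_0\cdots b_{i-1})^{-1}$, and the formula for $b_{i-1}$ follows.

The first relation in (\ref{eq:orth}), with $j=0$, says that
$\sum_nk_nu_n=\nu\eta_d/\eta_d(\theta_0)$. Apply
$\eta^*_{d-i}(B^*)=\prod_{n>i}(B^*-\theta^*_nI)$ to both sides. This kills
$u_n$ for $n>i$ and sends $\eta_d$ to $\phi_{i+1}\cdots\phi_d\,\eta_i$.
Comparing coefficients of $\lambda^i$, we obtain
\[
\frac{\eta^*_{d-i}(\theta^*_i)}{c_1\cdots c_i}
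=\frac{\nu\,\phi_{i+1}\cdots\phi_d}{\eta_d(\theta_0)}\qquad(0\le i\le d).
\]
The case $i=0$ gives $\nu$, and the ratio of consecutive cases gives $c_i$.
\end{proof}

\section{The classification}

In this section we find all the parameter arrays. The result is
\cite[Theorem 1.9]{LS99}, and Terwilliger shortened its proof in \cite{notes}.
From those papers we borrow the commutator in Lemma \ref{lem:beta} and the
sequence $R_i$ in Lemma \ref{lem:R}. For existence, \cite{notes} uses the
tridiagonal relations and a wrap-around result. We use instead the dimension
count in Lemma \ref{lem:dim}, which we have not seen elsewhere.

\medskip\noindent
Let $\beta\in\K$. A sequence $s_0,\ldots,s_m$ is {\it $\beta$-recurrent} if
$s_{i-1}-\beta s_i+s_{i+1}$ has the same value for all $0<i<m$. Equivalently,
$s_{i+2}-s_{i-1}=(\beta+1)(s_{i+1}-s_i)$ for $0<i<m-1$. If $m\ge2$ these
sequences form a space of dimension 3, with coordinates $s_0,s_1,s_2$.

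\begin{lemma}\label{lem:beta}
If some $L\in\cL$ has distinct $\theta^*_i$, then $\theta_0,\ldots,\theta_d$ is
$\beta$-recurrent for some $\beta\in\K$.
\end{lemma}
\begin{proof}
We may assume $d\ge3$. By interpolation, choose $F=\sum_nF_n\lambda^n\in W$ with
\begin{equation}\label{eq:F}
F(\theta_i)-F(\theta_{i-1})=\theta_i\theta_{i-1}(\theta_i-\theta_{i-1})
\qquad(1\le i\le d).
\end{equation}
Since $L$ is tridiagonal, $F(H)L-LF(H)=H^2LH-HLH^2$. Applying this to $1$ gives
\[
\theta^*_0F-LF=\lambda^2L(\lambda)-\lambda L(\lambda^2).
\]
The right side has degree 3, because $\theta^*_1\ne\theta^*_2$. So $F$ is not
constant, and the left side has the same degree as $F$. Hence $\deg F=3$, and
(\ref{eq:F}) becomes
\[
F_3(\theta_i^2+\theta_i\theta_{i-1}+\theta_{i-1}^2)
+F_2(\theta_i+\theta_{i-1})+F_1=\theta_i\theta_{i-1}.
\]
Subtract case $i$ from case $i+1$ and divide by $\theta_{i+1}-\theta_{i-1}$.
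This gives $F_3(\theta_{i-1}+\theta_i+\theta_{i+1})+F_2=\theta_i$, so we may
take $\beta=F_3^{-1}-1$.
\end{proof}

\noindent
For the next two lemmas, assume that $d\ge2$ and that
$\theta_{i-1}-\beta\theta_i+\theta_{i+1}=\gamma$ for $0<i<d$. Use this
recurrence to define $\theta_i$ for all integers $i$. The scalar
\[
\varrho=\theta_{i-1}^2-\beta\theta_{i-1}\theta_i+\theta_i^2
-\gamma(\theta_{i-1}+\theta_i)
\]
does not depend on $i$, since consecutive values differ by
$(\theta_{i+1}-\theta_{i-1})(\theta_{i-1}-\beta\theta_i+\theta_{i+1}-\gamma)$.
It follows that
$\theta_{i-1}\theta_{i+1}=\theta_i^2-\gamma\theta_i-\varrho$. So for any
matrix $L$, the matrix
\[
\widehat L=LH^2-(\beta H+\gamma I)LH+(H^2-\gamma H-\varrho I)L
\]
has entries
\begin{equation}\label{eq:hat}
\widehat L_{ij}=L_{ij}(\theta_j-\theta_{i-1})(\theta_j-\theta_{i+1}).
\end{equation}
If $L\in\cL$ then $\widehat L$ is diagonal by (\ref{eq:hat}), and therefore
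\begin{equation}\label{eq:AW}
\widehat L=g(H),\qquad\mbox{where $g=\widehat L1$ has degree at most 2.}
\end{equation}
This is one of the Askey--Wilson relations \cite{Zh}, \cite{TV}.

\begin{lemma}\label{lem:dim}
The dimension of $\cL$ is at least $4$.
\end{lemma}
\begin{proof}
Choose arbitrary polynomials $L1$, $L(\lambda)$, $g$ of degrees at most
$0,1,2$ respectively. Define $L$ on $W$ recursively by
\[
L(\lambda^{n+2})=(\beta\lambda+\gamma)L(\lambda^{n+1})
-(\lambda^2-\gamma\lambda-\varrho)L(\lambda^n)+g\lambda^n
\qquad(0\le n\le d-2).
\]
Then $L$ does not raise degrees, and $\widehat Lf=gf$ whenever
$\deg f\le d-2$. In particular $L$ determines $g$. So these maps $L$ form a
space $\cM$ of dimension $1+2+3=6$. It suffices to show that $L\in\cM$ is
tridiagonal if it meets the two linear conditions
\begin{equation}\label{eq:two}
(L\tau_2)(\theta_0)=0,\qquad\qquad(L\eta_2)(\theta_d)=0.
\end{equation}

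Let $0\le i\le d$. By (\ref{eq:hat}), for $\deg f\le d-2$ the value of
$L\bigl((\lambda-\theta_{i-1})(\lambda-\theta_{i+1})f\bigr)$ at $\theta_i$ is
$(\widehat Lf)(\theta_i)=g(\theta_i)f(\theta_i)$. Hence $(Lw)(\theta_i)=0$ for
every $w\in W$ divisible by
$(\lambda-\theta_{i-1})(\lambda-\theta_i)(\lambda-\theta_{i+1})$. For $0<i<d$
this says that $L_{ij}=0$ when $|i-j|>1$. For $i=0$, any $w\in W$ that
vanishes at $\theta_0,\theta_1$ is a scalar multiple of $\tau_2$ plus an
element of $W$ divisible by $(\lambda-\theta_{-1})\tau_2$. So
$(Lw)(\theta_0)=0$ by (\ref{eq:two}), which means that $L_{0j}=0$ for $j>1$.
Row $d$ is treated in the same way, using $\eta_2$ and $\theta_{d+1}$.
\end{proof}

\noindent
For $d\ge1$ we use the abbreviation
\[
\vartheta_i=\sum_{n=0}^{i-1}\frac{\theta_n-\theta_{d-n}}{\theta_0-\theta_d}
\qquad(0\le i\le d+1).
\]

\begin{lemma}\label{lem:R}
For every $L\in\cL$ the sequence $\theta^*_0,\ldots,\theta^*_d$ is
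$\beta$-recurrent, and
\begin{align}
\varphi_i&=\phi_1\vartheta_i+(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)
&&(1\le i\le d),\label{eq:PA3}\\
\phi_i&=\varphi_1\vartheta_i+(\theta^*_i-\theta^*_0)(\theta_{d-i+1}-\theta_0)
&&(1\le i\le d).\label{eq:PA4}
\end{align}
\end{lemma}
\begin{proof}
Write $g=\gamma^*\lambda^2+\omega\lambda+\kappa$ and put
$\varphi_0=\varphi_{d+1}=0$. Express (\ref{eq:AW}) in the basis
$\tau_0,\ldots,\tau_d$, where $H$ and $L$ are bidiagonal. The $(i+1,i-1)$
entries give $\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}=\gamma^*$ for
$0<i<d$. This is the first assertion, and we extend the $\theta^*_i$ by this
recurrence. For $1\le i\le d$, the $(i,i-1)$ entries give
\[
\varphi_{i-1}-\beta\varphi_i+\varphi_{i+1}
+\theta^*_{i-1}(\theta_{i-1}-\theta_{i-2})+\theta^*_i(\theta_i-\theta_{i+1})
=\gamma^*(\theta_{i-1}+\theta_i)+\omega.
\]
In terms of $\psi_i=\varphi_i-\theta^*_i\theta_{i-1}$ this reads
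\[
\psi_{i-1}-\beta\psi_i+\psi_{i+1}=\omega+\theta_{i-1}\theta^*_{i+1}
+\theta_i(\gamma^*-\theta^*_i-\theta^*_{i+1})+\theta_{i+1}\theta^*_i.
\]
When $i$ increases by 1, the right side changes by
\[
\theta^*_{i+1}(\theta_{i+2}-\theta_{i-1})
-(\theta_{i+1}-\theta_i)(\theta^*_i+\theta^*_{i+1}+\theta^*_{i+2}-\gamma^*).
\]
This is zero, as both products equal
$(\beta+1)\theta^*_{i+1}(\theta_{i+1}-\theta_i)$. So
$\psi_0,\ldots,\psi_{d+1}$ is $\beta$-recurrent, and hence so is
\[
R_i=\varphi_i-(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)
\qquad(0\le i\le d+1).
\]

We compute four of its terms. Clearly $R_0=R_{d+1}=0$. Applying
$L-\theta^*_1I$ to $\eta_1-\tau_1=\theta_0-\theta_d$ gives $R_1=\phi_1$.
Evaluating $L\tau_d$ at $\theta_d$ gives
$\varphi_d=(\theta^*_d-L_{dd})(\theta_{d-1}-\theta_d)$. Also
$L_{d,d-1}+L_{dd}=\theta^*_0$, since $L1=\theta^*_0$. So
$R_d=L_{d,d-1}(\theta_{d-1}-\theta_d)$, which is $\phi_1$ by (\ref{eq:phi}).

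The sequence $\vartheta_i$ is $\beta$-recurrent, because its differences
$\delta_i=\vartheta_{i+1}-\vartheta_i$ satisfy
$\delta_{i-1}-\beta\delta_i+\delta_{i+1}=0$. Moreover
$\vartheta_0=\vartheta_{d+1}=0$ and $\vartheta_1=\vartheta_d=1$. Thus
$S_i=R_i-\phi_1\vartheta_i$ is $\beta$-recurrent and vanishes at
$i=0,1,d,d+1$. Suppose $S_2\ne0$. Then the three sequences $1$, $S_{i+1}$,
$S_i$ $(0\le i\le d)$ are linearly independent, as their first three terms
show. So they span the $\beta$-recurrent sequences. Each has equal terms at
$i=0$ and $i=d$, which contradicts $\theta_0\ne\theta_d$. Hence $S_2=0$, and
all the $S_i$ vanish. This is (\ref{eq:PA3}).

Reversing the order of the $\theta_n$ fixes the $\theta^*_i$ and $\vartheta_i$
and exchanges $\varphi_i$ with $\phi_i$. This gives (\ref{eq:PA4}).
\end{proof}

\begin{theorem}\label{thm:class}
Scalars $\theta_i,\theta^*_i$ $(0\le i\le d)$ and $\varphi_i,\phi_i$
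$(1\le i\le d)$ in $\K$ form the parameter array of a Leonard system over $\K$
if and only if {\rm(i)--(iii)} hold.
\begin{enumerate}
\item The $\theta_i$ are distinct, the $\theta^*_i$ are distinct, and the
$\varphi_i,\phi_i$ are nonzero.
\item For some $\beta\in\K$, both $\{\theta_i\}_{i=0}^d$ and
$\{\theta^*_i\}_{i=0}^d$ are $\beta$-recurrent.
\item Equations (\ref{eq:PA3}) and (\ref{eq:PA4}) hold.
\end{enumerate}
In this case the scalars determine the Leonard system up to isomorphism.
\end{theorem}
\begin{proof}
Uniqueness and the necessity of (i) follow from Theorem \ref{thm:L}. Assume
(i). By the same theorem, it remains to show that the scalars form the array
of some $L\in\cL$ exactly when (ii) and (iii) hold.

Suppose $d\le1$. Then every matrix is tridiagonal, so the $\theta^*_i$ and
$\varphi_i$ of $L$ can be prescribed freely, and (ii) is automatic. This
settles $d=0$. For $d=1$ each equation in (iii) says $R_1=\phi_1$. The proof
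of that identity given above is valid for $d=1$, so this case is settled too.

Suppose $d\ge2$. Necessity follows from Lemmas \ref{lem:beta} and
\ref{lem:R}. Conversely, assume (ii) and (iii). Consider the linear map
\[
\cL\longrightarrow\{\mbox{$\beta$-recurrent sequences}\}\oplus\K,\qquad
L\longmapsto(\theta^*_0,\ldots,\theta^*_d;\ \phi_1).
\]
It is injective by Lemma \ref{lem:R}, and its target has dimension 4. By Lemma
\ref{lem:dim} it is surjective. So some $L\in\cL$ has the given $\theta^*_i$
and $\phi_1$. By (\ref{eq:PA3}) it has the given $\varphi_i$, and then by
(\ref{eq:PA4}) it has the given $\phi_i$.
\end{proof}

\section{The $q$-Racah polynomials}\label{sec:qr}

We end with the family from \cite[Section 18]{qrac}. Take nonzero
$q,h,h^*,s,s^*,r_1,r_2$ in the algebraic closure of $\K$, with
$r_1r_2=ss^*q^{d+1}$. Require $q^i$, $r_1q^i$, $r_2q^i$, $s^*q^i/r_1$,
$s^*q^i/r_2$ to differ from 1 for $1\le i\le d$, and $sq^i$, $s^*q^i$ to
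differ from 1 for $2\le i\le2d$. Put $w_i=hh^*q^{-i}(1-q^i)(1-q^{i-d-1})$, and
suppose that the following scalars lie in $\K$:
\begin{align*}
\theta_i&=\theta_0+hq^{-i}(1-q^i)(1-sq^{i+1})&&(0\le i\le d),\\
\theta^*_i&=\theta^*_0+h^*q^{-i}(1-q^i)(1-s^*q^{i+1})&&(0\le i\le d),\\
\varphi_i&=w_iq^{1-i}(1-r_1q^i)(1-r_2q^i)&&(1\le i\le d),\\
\phi_i&=w_iq^{1-i}(r_1-s^*q^i)(r_2-s^*q^i)/s^*&&(1\le i\le d).
\end{align*}
We have
\begin{equation}\label{eq:diff}
\theta_j-\theta_n=h(q^{-j}-q^{-n})(1-sq^{j+n+1}),
\end{equation}
and likewise with stars. So Theorem \ref{thm:class}(i) holds, and (ii) holds
with $\beta=q+q^{-1}$. For $1\le i\le d$, summing two geometric series gives
$\vartheta_i=w_i/w_1$. Moreover, by (\ref{eq:diff}) and $r_1r_2=ss^*q^{d+1}$,
\begin{align*}
\varphi_i-(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d)
&=w_i\,q(s^*q+sq^d-r_1-r_2)=\phi_1w_i/w_1,\\
\phi_i-(\theta^*_i-\theta^*_0)(\theta_{d-i+1}-\theta_0)
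&=w_i(1-r_1q)(1-r_2q)=\varphi_1w_i/w_1.
\end{align*}
So (iii) holds, and we have the parameter array of a Leonard system. Write
$(a;q)_n=\prod_{m=0}^{n-1}(1-aq^m)$. Substituting (\ref{eq:diff}) and its
starred form in (\ref{eq:u}) yields
\[
u_i(\theta_j)=\sum_{n=0}^i
\frac{(q^{-i};q)_n(s^*q^{i+1};q)_n(q^{-j};q)_n(sq^{j+1};q)_n}
{(r_1q;q)_n(r_2q;q)_n(q^{-d};q)_n(q;q)_n}\,q^n.
\]
This is the ${}_4\phi_3$ series that defines the $q$-Racah polynomials
\cite{AW}. Their duality, recurrence, difference equation and orthogonality
are now instances of Corollary \ref{cor:three} and Theorem \ref{thm:orth}.

\medskip\noindent
All solutions of the conditions in Theorem \ref{thm:class} are tabulated in
\cite[Section 5]{array}. They fall into thirteen families, and for each family
the sum (\ref{eq:u}) is evaluated and named there. The outcome is the
terminating branch of the Askey scheme, with the Bannai--Ito and orphan
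polynomials included. As in \cite{qrac}, we refer to that table and do not
rederive it.

\end{document}
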